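\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pd}{d^{\pi}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}

\title{A short construction of group actions on quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bestvina, Bromberg and Fujiwara
that a family of spaces satisfying the projection axioms can be assembled
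into a quasi-tree of metric spaces. The main step is a one-paragraph
induction showing that the equivalence relation generated by large
projections has classes with bounded projection. It replaces both the
guards of the original proof and the forcing sequences of its later
simplification. The rest of the theorem is read off from a spanning tree.
We include the deduction that mapping class groups have finite asymptotic
dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new construction of the \emph{projection complex} and the
\emph{quasi-tree of metric spaces} of Bestvina, Bromberg and Fujiwara
\cite{BBF}. The example to keep in mind is the set $\bY$ of lifts to
$\mathbb H^n$ of a closed geodesic in a hyperbolic manifold. Each lift casts
a short shadow on any other under nearest point projection. If the shadows of
$X$ and $Z$ on $Y$ are far apart, then $Y$ lies between $X$ and $Z$, and seen
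from $Z$ the lifts $X$ and $Y$ are nearly lined up.

In general, let $\bY$ be a collection of geodesic metric spaces, with a
nonempty subset $\pi_Y(X)\subset Y$ given for all $X\ne Y$. For $X,Z\neq Y$ put
\[
\pd_Y(X,Z)=\diam\bigl(\pi_Y(X)\cup\pi_Y(Z)\bigr).
\]
This is symmetric in $X,Z$ and satisfies the triangle inequality. The
\emph{projection axioms} ask for a constant $\theta\ge0$ such that:
\begin{enumerate}
\item[(P0)] $\diam\pi_Y(X)\le\theta$ for all $X\ne Y$.
\item[(P1)] If $X,Y,Z$ are distinct and $\pd_Y(X,Z)>\theta$, then
$\pd_Z(X,Y)\le\theta$.
\item[(P2)] For all $X,Z$, only finitely many $Y$ have $\pd_Y(X,Z)>\theta$.
\end{enumerate}
Throughout we fix $K>0$ with $K\ge16\theta$. Theorems A and B below are the
main result of \cite{BBF}. Since the spaces need not be proper, we count
$y\in Y$ as a \emph{nearest point} to $x$ whenever $d(x,y)\le d(x,Y)+K$. Such
points always exist, and they include any exact minimizers.

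\begin{thmA}
If (P0)--(P2) hold, then the members of $\bY$ embed isometrically, as
disjoint totally geodesic subspaces, in a geodesic metric space
$\cC(\bY)=\cC_K(\bY)$ with the following property. For $X\ne Y$, each nearest
point in $Y$ to a point of $X$ lies within $61K$ of every point of $\pi_Y(X)$.
\end{thmA}

We need some terminology for the second statement. A geodesic space is a
\emph{quasi-tree} if it is quasi-isometric to a tree. It has \emph{bottleneck
constant} $\Delta$ if any two points have a midpoint lying within $\Delta$ of
every path between them. By Manning's theorem \cite[Theorem 4.6]{Manning} it
is then quasi-isometric to a tree, with constants depending only on $\Delta$.
A space has $\asdim\le n$ if for each $R$ it can be covered by sets of bounded
diameter so that no set of diameter $\le R$ meets more than $n+1$ of them. For
a family of spaces this holds \emph{uniformly} if the bound on the diameters
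depends only on $R$.

\begin{thmB}
The space $\cC(\bY)$ has the following properties.
\begin{enumerate}[(i)]
\item Suppose a group $G$ permutes the members of $\bY$ by isometries and
preserves the projections, that is, $g\pi_Y(X)=\pi_{gY}(gX)$. Then the action
extends to an isometric action on $\cC(\bY)$.
\item If the members of $\bY$ have a common bottleneck constant, for instance
if they are lines, then $\cC(\bY)$ is a quasi-tree.
\item If they are all $\delta$-hyperbolic for a single $\delta$, then
$\cC(\bY)$ is hyperbolic.
\item If they have $\asdim\le n$ uniformly, then
$\asdim\cC(\bY)\le\max\{n,1\}\le n+1$.
\item Collapsing each member of $\bY$ to a point turns $\cC(\bY)$ into a
quasi-tree.
\end{enumerate}
\end{thmB}

We also prove a distance formula for $\cC(\bY)$ (Theorem \ref{formula}). From
it and standard facts about curve graphs we recover the two principal
applications in \cite{BBF}. Here $\Sigma$ is a closed orientable surface with
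finitely many punctures, possibly none.

\begin{thmC}
The mapping class group $MCG(\Sigma)$ acts isometrically on a finite product
of hyperbolic spaces so that orbit maps are quasi-isometric embeddings.
\end{thmC}

\begin{thmD}
The asymptotic dimension of $MCG(\Sigma)$ is finite.
\end{thmD}

\paragraph{Earlier work.}
The difficulty in Theorems A and B is that each use of (P1) introduces an
error $\theta$, and these errors can accumulate along a path. They cannot be
ignored: the graph built from the unmodified distances $\pd_Y$ need not be a
quasi-tree \cite[\S3.6]{BBF}. In \cite{BBF} the distances are perturbed to
make them monotone, and the remaining errors are controlled by guards and
barriers.

The simplest proof we know of is that of Bestvina, Bromberg, Fujiwara and
Sisto \cite{BBFS}, and we follow their idea of perturbing the projections
until the conclusion of (P1) becomes an equality. They achieve this in
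\cite[\S4]{BBFS} by two successive modifications. The first is a variant of
the monotone distance of \cite{BBF}. The second uses maximal forcing
sequences, and needs lemmas on inserting terms into such sequences, refining
them and concatenating them. They then order the large projections and verify
bottleneck conditions, using Manning's criterion and its relative version due
to Hume \cite{Hume}. Nairne \cite{Nairne} later showed that the standard paths
of \cite{BBFS} from a base vertex form a spanning tree, and that the
corresponding tree of spaces is quasi-isometric to $\cC(\bY)$. His proof takes
as input the perturbation, the order, the triangle lemma and the distance
estimates of \cite{BBFS}.

Our proof is shorter in two places.
\begin{itemize}
\item The main new point is the perturbation. Wherever the desired equality
demands that two projections agree, we replace them by their union. Lemma
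\ref{barrier} shows that the resulting sets have diameter at most $2\theta$.
No monotone distance, forcing sequence or order is involved, and (P2) is not
used in this step.
\item We use Nairne's tree, but build it first and compare it with the complex
one edge at a time. The comparison is an argument about four consecutive
vertices, a special case of the reasoning behind \cite[Lemma 3.6]{BBFS}. The
distance formula and the statement about nearest points then come out as
consequences. No bottleneck condition has to be verified, and the bound on
asymptotic dimension needs no Hurewicz or union theorem.
\end{itemize}
As in \cite{BBFS}, our complexes are defined by the recipe of \cite{BBF}
applied to a different bounded perturbation of the data, so they need not
coincide with the original ones. The improvement from $n+1$ to $\max\{n,1\}$
in (iv) can also be obtained from Hume's theorem \cite{Hume} that $\cC(\bY)$
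is quasi-isometric to a tree-graded space, and we do not claim it as new.

\paragraph{Guide to the reader.}
Section \ref{s:complex} is the heart of the paper and uses only the axioms.
Section \ref{s:spaces} completes the proofs of Theorems A and B. Its only
outside inputs are Manning's theorem, to interpret the hypothesis of (ii), and
the quasi-isometry invariance of hyperbolicity and asymptotic dimension.
Section \ref{s:mcg} treats mapping class groups.

\section{The projection complex}\label{s:complex}

\subsection{Barriers}

Fix $Z\in\bY$. Call distinct $X,X'\in\bY\setminus\{Z\}$ \emph{$Z$-linked} if
\[
\pd_X(Z,X')>4\theta\qquad\text{or}\qquad\pd_{X'}(Z,X)>4\theta .
\]
Informally, one of the two hides the other from $Z$. Adapting a term from
\cite{BBF}, we say that an element $W$ of a set $S\subset\bY\setminus\{Z\}$ is
a \emph{barrier} for $S$ if $\pd_W(Z,X)>2\theta$ for all
$X\in S\setminus\{W\}$.

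\begin{lemma}\label{barrier}
Let $X_0,\dots,X_n\in\bY\setminus\{Z\}$ be distinct, with consecutive terms
$Z$-linked. Then $\{X_0,\dots,X_n\}$ has a barrier. Consequently
$\pd_Z(X_0,X_n)\le2\theta$.
\end{lemma}

\begin{proof}
We induct on $n$, the cases $n\le1$ being clear. For $n\ge2$, let $U$ be a
barrier for $\{X_0,\dots,X_{n-1}\}$ and $V$ a barrier for
$\{X_1,\dots,X_n\}$. If $U=V$ we are done. Otherwise, by (P1), one of
$\pd_V(Z,U)$ and $\pd_U(Z,V)$ is at most $\theta$. Reversing the sequence if
necessary, assume $\pd_V(Z,U)\le\theta$. Since $V$ is a barrier for
$\{X_1,\dots,X_n\}$, this forces $U=X_0$. For $i\ge1$ with $X_i\ne V$ we have
\[
\pd_V(U,X_i)\ge\pd_V(Z,X_i)-\pd_V(Z,U)>\theta ,
\]
so $\pd_U(V,X_i)\le\theta$ by (P1). For $X_i=V$ the same bound is (P0). Hence
\[
\pd_U(X_1,X_i)\le2\theta\qquad\text{for all }i\ge1 .
\]
By the choice of $U$ we have $\pd_U(Z,X_1)>2\theta$, so
$\pd_{X_1}(Z,U)\le\theta$ by (P1). But $U=X_0$ and $X_1$ are $Z$-linked, so in
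fact $\pd_U(Z,X_1)>4\theta$. Therefore $\pd_U(Z,X_i)>2\theta$ for all
$i\ge1$, and $U$ is a barrier for the whole set.

Finally, a barrier $W$ satisfies $\pd_Z(W,X_i)\le\theta$ for all $i$, by (P1)
or (P0). The last claim follows from the triangle inequality.
\end{proof}

Errors do not accumulate here because the old barrier $V$ is used only to show
that $X_1,\dots,X_n$ project close together in $U$. Their distance from
$\pi_U(Z)$ is estimated afresh from the link between $U$ and $X_1$.

\subsection{Enlarging the projections}

Let $\sim_Z$ be the equivalence relation on $\bY\setminus\{Z\}$ generated by
being $Z$-linked. Define
\[
\rho_Z(X)=\bigcup_{X'\sim_ZX}\pi_Z(X'),\qquad
d_Y(X,Z)=\diam\bigl(\rho_Y(X)\cup\rho_Y(Z)\bigr).
\]
Again $d_Y$ is symmetric and satisfies the triangle inequality.

\begin{prop}\label{strong}
\begin{enumerate}[(a)]
\item The set $\rho_Y(X)$ contains $\pi_Y(X)$ and has diameter at most
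$2\theta$. Hence $\pd_Y\le d_Y\le\pd_Y+4\theta$.
\item If $d_Y(X,Z)>8\theta$, then $X\neq Z$, $\rho_Z(X)=\rho_Z(Y)$ and
$\rho_X(Z)=\rho_X(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Equivalent elements are joined by a sequence as in Lemma \ref{barrier}, which
gives (a). In (b), part (a) shows that $X\ne Z$ and $\pd_Y(X,Z)>4\theta$. So
$X$ and $Y$ are $Z$-linked, and $Z$ and $Y$ are $X$-linked.
\end{proof}

\subsection{A spanning tree}

Let $\bY_K(X,Z)$ be the set of $Y\neq X,Z$ with $d_Y(X,Z)>K$. It is finite by
(P2) and Proposition \ref{strong}(a). The \emph{projection complex}
$\cP_K(\bY)$ is the graph on the vertex set $\bY$ in which distinct $X,Z$ are
adjacent when $\bY_K(X,Z)=\emptyset$. Since $K\ge16\theta$, the triangle
inequality gives the following alternative.
\begin{equation}\label{alt}
\text{If }Y\in\bY_K(X,Z)\text{ and }W\ne Y,\text{ then }
d_Y(X,W)>8\theta\text{ or }d_Y(Z,W)>8\theta .
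\end{equation}

\begin{lemma}\label{split}
If $Y\in\bY_K(X,Z)$, then
$\bY_K(X,Z)=\bY_K(X,Y)\sqcup\{Y\}\sqcup\bY_K(Y,Z)$.
\end{lemma}

\begin{proof}
By Proposition \ref{strong}, $d_Z(X,Y)$ and $d_X(Y,Z)$ are at most $2\theta$,
so neither side contains $X$ or $Z$. Let $W\ne X,Y,Z$. By \eqref{alt} and
Proposition \ref{strong}(b), $\rho_W(Y)$ equals $\rho_W(X)$ or $\rho_W(Z)$. So
one of $d_W(X,Y)$ and $d_W(Y,Z)$ equals $d_W(X,Z)$, and the other is at most
$2\theta$.
\end{proof}

\begin{lemma}\label{tree}
For each $O\in\bY$ there is a spanning tree $T_O$ of $\cP_K(\bY)$ with the
following property. If $Y$ lies on the path in $T_O$ from $O$ to $X$, then the
set of vertices strictly between $Y$ and $X$ is $\bY_K(Y,X)$.
\end{lemma}

\begin{proof}
For $X\ne O$ choose $p(X)\in\{O\}\cup\bY_K(O,X)$ so that $\bY_K(p(X),X)$ has
as few elements as possible. This set is empty, since by Lemma \ref{split} any
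element of it would be a better choice. So $p(X)$ is adjacent to $X$. If
$p(X)=O$ then $\bY_K(O,X)$ is empty, and otherwise
\[
\bY_K(O,X)=\bY_K(O,p(X))\sqcup\{p(X)\}.
\]
By induction on the size of $\bY_K(O,X)$, the sequence $p(X),p^2(X),\dots$
lists the elements of this set and then ends at $O$. Thus the edges
$\{X,p(X)\}$ form a spanning tree, and the property holds for $Y=O$. For other
$Y$ it follows from Lemma \ref{split}, on removing $Y$ and $\bY_K(O,Y)$ from
$\bY_K(O,X)$.
\end{proof}

\subsection{$\cP_K(\bY)$ is a quasi-tree}

\begin{thm}\label{quasitree}
Adjacent vertices of $\cP_K(\bY)$ are at distance at most $6$ in $T_O$. Hence
the inclusion $T_O\subset\cP_K(\bY)$ is $6$-bi-Lipschitz on vertices, and
$\cP_K(\bY)$ is a quasi-tree.
\end{thm}

\begin{proof}
Let $X$ and $Z$ be adjacent. By symmetry it suffices to show that the path in
$T_O$ from $X$ to $O$ meets the path from $Z$ to $O$ within three steps.
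Suppose instead that its first four vertices $X=X_0,X_1,X_2,X_3$ all miss the
latter path. In particular none of them is $Z$ or $O$. By Lemma \ref{tree},
\[
X_1\in\bY_K(X,X_2),\qquad X_2\in\bY_K(X_1,X_3),\qquad X_3\in\bY_K(X_2,O).
\]
By \eqref{alt} we have $d_{X_2}(X_i,Z)>8\theta$ for $i=1$ or $i=3$, and then
$\rho_{X_i}(Z)=\rho_{X_i}(X_2)$. If $i=1$ this gives $X_1\in\bY_K(X,Z)$,
although $X$ and $Z$ are adjacent. If $i=3$ it gives $X_3\in\bY_K(Z,O)$,
although $X_3$ is not on the path from $Z$ to $O$.
\end{proof}

\begin{remark}
So far the members of $\bY$ could have been arbitrary pseudometric spaces. The
argument therefore covers the setting of \cite[\S3.1]{BBF}, where one is given
only symmetric functions $\pd_Y$ satisfying the triangle inequality, (P1) and
(P2). Reset $\pd_Y(X,X)$ to $0$, take the space belonging to $Y$ to be
$(\bY\setminus\{Y\},\pd_Y)$, and put $\pi_Y(X)=\{X\}$.
\end{remark}

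\section{The quasi-tree of metric spaces}\label{s:spaces}

\subsection{Construction}

We now call the members of $\bY$ \emph{pieces}. For a point $x$ of a piece
$X$, put $\rho_X(x)=\{x\}$ and $\rho_Y(x)=\rho_Y(X)$ for $Y\ne X$. Let
$d_Y(x,z)=\diam(\rho_Y(x)\cup\rho_Y(z))$. On $Y$ itself this is the given
metric.

Following \cite{BBF}, take the disjoint union of the pieces and, whenever $X$
and $Z$ are adjacent in $\cP_K(\bY)$, join each point of $\rho_X(Z)$ to each
point of $\rho_Z(X)$ by an edge of length $2K$. Call the result $\cC_0$. Its
metric $d$ is the infimum of the lengths of paths made of finitely many
segments in pieces and edges. The next estimate is the idea of
\cite[Lemma 4.2]{BBF}.

\begin{lemma}\label{excursion}
If a path between $a,b\in Y$ crosses $k$ edges and has total length $\ell$
inside $Y$, then $d_Y(a,b)\le\ell+kK$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that the path meets $Y$ only at its
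ends. It then visits pieces $X_1,\dots,X_{k-1}\ne Y$, with consecutive ones
adjacent, and $a\in\rho_Y(X_1)$, $b\in\rho_Y(X_{k-1})$. Now use
$\diam\rho_Y(X_1)\le K$ and $d_Y(X_i,X_{i+1})\le K$.
\end{proof}

Such a path has length at least $\ell+2kK\ge d_Y(a,b)+kK$. So each piece $Y$
is isometrically embedded in $\cC_0$, and
\begin{equation}\label{convex}
d(a,u)+d(u,b)>d(a,b)\qquad\text{for }a,b\in Y\text{ and }u
\text{ in another piece.}
\end{equation}

If the pieces are graphs and the projections are sets of vertices, which is
the case written out in \cite{BBF}, then $\cC_0$ is geodesic. In that case
$\cC(\bY)=\cC_0$ and the following lemma can be skipped. In general the
infimum defining $d$ may not be attained, and we add the missing geodesics.

\begin{lemma}\label{geodesic}
There is a canonical geodesic space $\cC(\bY)$ which contains $\cC_0$
isometrically, lies in the $3$-neighborhood of $\cC_0$, and has the pieces as
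totally geodesic subspaces.
\end{lemma}

\begin{proof}
Let $a,b$ be points of different pieces that are not joined by a geodesic, and
put $D=d(a,b)$. Consider every path $\gamma\colon[0,D]\to\cC_0$ from $a$ to
$b$ with $d(\gamma(s),\gamma(t))\le|s-t|+1$ for all $s,t$. Any constant speed
path of length at most $D+1$ qualifies. For each such $a,b,\gamma$ attach a
\emph{ladder}, consisting of an arc $\sigma$ of length $D$ from $a$ to $b$ and
a rung of length $2$ from $\sigma(j)$ to $\gamma(j)$ for each integer $0<j<D$.
The resulting space $\cC(\bY)$ lies within $3$ of $\cC_0$.

A passage through a ladder from $\gamma(s)$ to $\gamma(t)$ that uses a rung
has length at least $|s-t|+2>d(\gamma(s),\gamma(t))$. The only other passage
is $\sigma$ itself. So distances in $\cC_0$ are unchanged, and geodesics
between its points use no rungs. A geodesic with ends in $Y$ that left $Y$
would thus cross a whole edge or a whole arc $\sigma$ and reach another piece,
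contrary to \eqref{convex}.

Any two points of pieces are now joined by a geodesic. An edge has only two
ends, so a distance between points of $\cC_0$ is a minimum over finitely many
routes, each of which is realized by a path. A ladder is a finite graph
attached at finitely many points, so the same then holds for all points of
$\cC(\bY)$.
\end{proof}

\subsection{The distance formula}

Fix $O\in\bY$. Let $\cT_O\subset\cC_0$ consist of all the pieces together with
one edge over each edge of $T_O$, and give it its own path metric $d_{\cT}$.
Each of its edges disconnects it. So it is a geodesic space, and a geodesic in
it follows a path of $T_O$, meeting each piece on the way in a single segment.

\begin{prop}\label{compare}
The ends of any edge of $\cC_0$ are within $61K$ of each other in $\cT_O$.
Hence $d\le d_{\cT}\le31\,d$ on the union of the pieces, and $\cC(\bY)$ is
quasi-isometric to $\cT_O$.
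\end{prop}

\begin{proof}
By Theorem \ref{quasitree}, a geodesic of $\cT_O$ joining the ends of an edge
$e$ consists of at most $6$ edges and at most $7$ segments in distinct pieces.
Together with $e$ it forms a loop. If we delete the segment lying in a piece
$Y$, the rest of the loop is a path to which Lemma \ref{excursion} applies
with $\ell=0$ and $k\le7$. So each segment has length at most $7K$, and the
total is at most $12K+49K=61K$. For the second claim, replace each edge of a
path in $\cC_0$ by such a geodesic.
\end{proof}

Geodesics of $\cT_O$ that start in $O$ can be described exactly. Let $x\in O$
and $z\in Z\ne O$. By Lemma \ref{tree}, a geodesic from $x$ to $z$ visits $O$,
the pieces in $\bY_K(O,Z)$, and $Z$. If $Y$ is one of these, the preceding
piece (if any) is $O$ or belongs to $\bY_K(O,Y)$, and the following one (if
any) is $Z$ or belongs to $\bY_K(Y,Z)$. By Proposition \ref{strong}(b),
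\begin{equation}\label{gates}
\text{the segment in $Y$ runs from a point of $\rho_Y(x)$ to a point of
$\rho_Y(z)$.}
\end{equation}

\begin{thm}\label{formula}
For points $x,z$ of pieces, let $S$ be the sum of those numbers $d_Y(x,z)$,
$Y\in\bY$, that exceed $K$. Then
\[
\tfrac1{31}S\le d(x,z)\le3S+4K .
\]
\end{thm}

\begin{proof}
This is clear if $x$ and $z$ lie in one piece. Otherwise let $O$ be the piece
containing $x$, and let $Y_0,\dots,Y_m$, $m\ge1$, be the pieces on a geodesic
of $\cT_O$ from $x$ to $z$. Every term of $S$ comes from some $Y_i$, and each
of $Y_1,\dots,Y_{m-1}$ contributes a term. By \eqref{gates} the segment in
$Y_i$ has length between $d_{Y_i}(x,z)-4\theta$ and $d_{Y_i}(x,z)$. Since
$4\theta(m+1)\le2Km$ and $K(m-1)\le S$, we get
\[
S\le\sum_id_{Y_i}(x,z)\le d_{\cT}(x,z)\le2Km+\sum_id_{Y_i}(x,z)
\le(2S+2K)+(S+2K).
\]
Now apply Proposition \ref{compare}.
\end{proof}

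\begin{proof}[Proof of Theorem A]
Only the claim about nearest points remains. Let $x\in X\ne Y$ and take
$O=Y$. The component $B$ of $\cT_Y\setminus Y$ containing $x$ is attached to
$Y$ at a single point $q$, and $q\in\rho_Y(X)$ by \eqref{gates}. Any path in
$\cC_0$ from $x$ to a point $y\in Y$ crosses an edge with exactly one end in
$B$. A geodesic of $\cT_Y$ between the ends of this edge passes through $q$
and has length at most $61K$. Substituting it for the edge shows that
\[
d(x,q)+d(q,y)\le d(x,y)+59K .
\]
If $y$ is a nearest point to $x$, then $d(x,y)\le d(x,q)+K$, so
$d(q,y)\le60K$. Finally $\rho_Y(X)$ contains both $q$ and $\pi_Y(X)$, and has
diameter at most $K$.
\end{proof}

\subsection{Group actions and hyperbolicity}

\begin{proof}[Proof of Theorem B, except for (iv)]
(i) The definitions of $\sim_Z$, $\rho_Z$, $\cP_K(\bY)$, $\cC_0$ and the
ladders involve no choices. The root $O$ was used only to study them.

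(ii) Choose quasi-isometries from the pieces to trees with uniform constants.
In $\cT_O$ replace each piece by its tree, attaching the edges at the images
of their ends. The result is a tree. In both spaces a distance is the sum of
$2Km$ and $m+1$ distances within pieces, where $m$ is the number of edges
crossed. The $m+1$ additive errors are bounded by a linear function of $2Km$,
so the two spaces are quasi-isometric. Now use Proposition \ref{compare}.

(iii) A geodesic triangle in $\cT_O$ meets each piece in a geodesic triangle
of that piece, possibly degenerate or empty, and each of its points outside
the pieces lies on two sides. So $\cT_O$ is $\delta$-hyperbolic, and
$\cC(\bY)$ is hyperbolic by Proposition \ref{compare}.

(v) Collapsing the pieces of $\cC_0$ yields $\cP_K(\bY)$, with each edge given
length $2K$ and possibly repeated. The ladders create no shortcuts in this
graph either. So the quotient of $\cC(\bY)$ is a geodesic space
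quasi-isometric to $\cP_K(\bY)$, and Theorem \ref{quasitree} applies.
\end{proof}

\subsection{Asymptotic dimension}

We adapt the usual covering of a tree by annuli.

\begin{proof}[Proof of Theorem B(iv)]
By Proposition \ref{compare} we may work with the union of the pieces and the
metric $d_\cT$. Fix $o\in O$, let $h=d_\cT(o,\cdot)$, and let $e_Y$ be the
point of $Y$ closest to $o$. Given $R>0$, choose partitions $\cU_Y$ of the
pieces into uniformly bounded sets so that a subset of $Y$ of diameter $\le R$
meets at most $n+1$ members of $\cU_Y$. By merging members, arrange that the
$6R$-ball about $e_Y$ in $Y$ lies in a single one.

For a point $x$ and a real number $t$, let $Y_t(x)$ be the last piece $Y$ on a
geodesic $[o,x]$ with $h(e_Y)\le t$, or $O$ if $t<0$. Let $x_t$ be the point
of $Y_t(x)$ closest to $x$. Say that $x$ has \emph{level}
$k=\lfloor h(x)/2R\rfloor$, and \emph{label} it by the member of
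$\cU_{Y_t(x)}$ containing $x_t$, where $t=2R(k-1)$. Either $x_t=x$ or
$h(x_t)+2K>t$, so $d_\cT(x,x_t)<4R+2K$. Hence the labels partition the space
into uniformly bounded sets.

Let $E$ have diameter $\le R$. Let $k$ be the highest level in $E$, and put
$t=2R(k-1)$ and $s=t-2R$. On $E$ we have $t+R\le h<t+4R$, so only levels $k$
and $k-1$ occur. Both $Y_t$ and $Y_s$ are constant on $E$. Indeed, if
$x,x'\in E$ and a piece $Y$ with $h(e_Y)\le t$ lay on $[o,x]$ but not on
$[o,x']$, then $[x,x']$ would pass through $e_Y$ and be longer than
$h(x)-t\ge R$.

If $Y_s=Y_t$, every label on $E$ is read from the closest point projection of
$E$ to this piece. That projection has diameter $\le R$, so there are at most
$n+1$ labels. If $Y_s\ne Y_t$, then $x_s$ is the same point for all $x\in E$.
Also $h(e_{Y_t})>s$, so every $x_t$ lies within $6R$ of $e_{Y_t}$. Each of the
two levels then contributes at most one label.
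\end{proof}

\section{Mapping class groups}\label{s:mcg}

This section follows the deduction in \cite[\S5]{BBF}, with a different proof
of Lemma \ref{colors}. If $\Sigma$ is a sphere with at most four punctures or
a torus with at most one, then $MCG(\Sigma)$ is finite or virtually free and
Theorems C and D are immediate. We exclude these cases.

\subsection{Curve graphs}

By a \emph{subsurface} we mean an isotopy class of connected essential
subsurfaces, allowing $\Sigma$ and annuli but not pairs of pants. They fall
into finitely many $MCG(\Sigma)$-orbits. A subsurface $Y$ has a curve graph
$\cC(Y)$, and curves meeting $Y$ essentially have an equivariant subsurface
projection $\pi_Y$ to $\cC(Y)$ \cite{MM2}. We use three standard facts.
\begin{enumerate}
\item[(M1)] Each $\cC(Y)$ is hyperbolic \cite{MM1} and has finite asymptotic
dimension \cite{BF}. For an annulus it is quasi-isometric to a line
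\cite{MM2}.
\item[(M2)] For a family of subsurfaces whose boundaries pairwise intersect
essentially, the graphs $\cC(Y)$ and the sets $\pi_Y(X)=\pi_Y(\partial X)$
satisfy (P0) and (P2) \cite{MM2}, and also (P1) \cite{Behrstock}, with
$\theta$ depending only on $\Sigma$.
\item[(M3)] Let $\alpha$ be a finite filling set of curves. The sets
$\pi_Y(\alpha)$ are nonempty and have diameter bounded independently of $Y$.
For each sufficiently large $N$, the word length of $g\in MCG(\Sigma)$ is
bounded by a linear function of the sum of those numbers
$\pd_Y(\alpha,g\alpha)$ that exceed $N$ \cite[Theorem 6.12]{MM2}.
\end{enumerate}

\subsection{Coloring the subsurfaces}

Finitely generated free groups and closed orientable surface groups are
\emph{conjugacy separable} \cite{Stebe1,Stebe2}: two elements that are not
conjugate remain nonconjugate in some finite quotient. We use this as Grossman
did in proving that mapping class groups are residually finite
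\cite{Grossman}.

\begin{lemma}\label{colors}
There is a normal subgroup $G<MCG(\Sigma)$ of finite index such that, for each
$g\in G$ and each subsurface $Y$, either $gY=Y$ or the boundaries of $Y$ and
$gY$ intersect essentially.
\end{lemma}

\begin{proof}
There are finitely many orbits of pairs $(a,b)$ of disjoint nonisotopic
essential simple closed curves. Choose a representative of each orbit, and a
characteristic subgroup $H<\pi_1\Sigma$ of finite index such that for each
representative $a$ is not conjugate to $b^{\pm1}$ in $Q=\pi_1\Sigma/H$. Since
$MCG(\Sigma)$ acts on the conjugacy classes of $Q$, the same holds for all
such pairs. Let $G$ be the kernel of this action. Then no element of $G$ takes
a curve to a different curve disjoint from it.

Suppose $g\in G$, $gY\ne Y$, and the two boundaries are disjoint. Then $g$
fixes each curve of $\partial Y$. So $Y$ is not an annulus, and $Y$ and $gY$
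are different components of the complement of $\partial Y$. A nonperipheral
curve of $Y$ is then taken to a different curve disjoint from it, a
contradiction.
\end{proof}

\subsection{The embedding in a finite product}

\begin{proof}[Proof of Theorems C and D]
Let $\bY^1,\dots,\bY^k$ be the $G$-orbits of subsurfaces. By Lemma
\ref{colors} and (M2), the curve graphs in each orbit satisfy (P0)--(P2). Form
the spaces $\cC(\bY^i)$ using a common $\theta$ and $K$. By (M1) and Theorem B
they are hyperbolic and have finite asymptotic dimension. Since $G$ is normal
and the construction is canonical, $MCG(\Sigma)$ acts isometrically on their
$\ell^1$-product $\Pi$, permuting the factors.

Choose $X_i\in\bY^i$, a point $x_i\in\cC(X_i)$, and a finite filling set
$\alpha$ containing every $\partial X_i$. For $Y\in\bY^i\setminus\{X_i\}$, the
uniformly bounded sets $\rho_Y(x_i)$ and $\pi_Y(\alpha)$ both contain
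$\pi_Y(X_i)$. So there is $D$ with
$\diam(\rho_Y(x_i)\cup\pi_Y(\alpha))\le D$ for all $i$ and all $Y\in\bY^i$. By
equivariance,
\[
d_Y(x_i,gx_i)\ge\pd_Y(\alpha,g\alpha)-2D\qquad(g\in G,\ Y\in\bY^i).
\]
Take $N\ge2K+4D$ in (M3). Whenever $\pd_Y(\alpha,g\alpha)>N$, we get
$d_Y(x_i,gx_i)\ge\frac12\pd_Y(\alpha,g\alpha)>K$. By Theorem \ref{formula},
the word length of $g\in G$ is therefore bounded by a linear function of
$\sum_id(x_i,gx_i)$. Orbit maps are Lipschitz and $G$ has finite index, so
Theorem C follows.

Asymptotic dimension is subadditive under products, and that of a
quasi-isometrically embedded space is at most that of the ambient space
\cite{BD}. Hence $\asdim MCG(\Sigma)\le\asdim\Pi<\infty$.
\end{proof}

\end{document}
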